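# A short proof that Hitchin metrics degenerate to the hyperpolygon metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fredrickson–Yae and Heller–Heller–Meneses proved that the rescaled Hitchin metric on the moduli space of strongly parabolic $\mathrm{SL}(2,\mathbb C)$-Higgs bundles on the $n$-punctured sphere converges to the hyperpolygon metric as the weights degenerate. We give a short proof, based on one scalar differential inequality and one orthogonal projection.

## 1. Introduction

Fix distinct points $P=\{p_1,\dots,p_n\}\subset\mathbb C$. Fix $\beta\in(0,\infty)^n$ that is *generic*, meaning that no sum $\sum_i\pm\beta_i$ vanishes. Let $(\mathcal X(\beta),g_{\rm HP})$ be the hyperpolygon space. Let $(\mathcal M_R,g_R)$ be the moduli space of strongly parabolic solutions of the rescaled Hitchin equation
$$R^{-1}F_h^\perp+R[\varphi,\varphi^{*_h}]=0$$
on $(\mathbb{CP}^1,P)$, with weights $\frac12\pm R\beta_i$. For $R\sum\beta_i<1$, let $\mathcal T_R:\mathcal X(\beta)\to\mathcal M_R$ be the Godinho–Mandini embedding [GM]. Section 2 recalls the definitions.

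**Theorem.** *As $R\to0$, we have $\mathcal T_R^*g_R\to2\pi g_{\rm HP}$. More precisely, for every compact subset of $\mathcal X(\beta)$ there are $C,R_0>0$ such that*
$$\big|\mathcal T_R^*g_R(v,v)-2\pi g_{\rm HP}(v,v)\big|\le C\sqrt R\;g_{\rm HP}(v,v)$$
*for all $R<R_0$ and all tangent vectors $v$ based in that subset.*

**Previous results.** The pointwise convergence is the main theorem of Fredrickson and Yae [FY, Theorem 5.3.1]. They glue an approximate harmonic metric and correct it by the implicit function theorem in weighted $b$-Sobolev spaces. They then repeat the procedure for tangent vectors.

Heller, Heller and Meneses [HHM] proved the convergence independently, building on [HHT]. They solve a monodromy problem by the implicit function theorem in loop algebras, and then prove that the resulting sections of the Deligne–Hitchin space are twistor lines. Their method also gives convergence on sets of bounded energy, and higher-order corrections. I know of no other proof.

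**What is new.** The contribution is the proof. I do not claim that the rate is new or optimal. Nothing is perturbed to an exact solution, so we need no implicit function theorem, weighted Fredholm theory or twistor theory. There are two steps.

1. We compare the harmonic metric $h$, which exists by Simpson's theorem, with a metric $k$ that is radial on $n$ discs and equals the identity elsewhere. We do not smooth its corners. A differential inequality for $\operatorname{tr}(k^{-1}h)$ gives $k^{-1}h=\mathrm{Id}+O(\sqrt R)$. The hyperpolygon real moment map equation is what balances the corner terms.
2. We write down an explicit representative of each tangent vector. The quaternionic symmetry shows that it is close to the harmonic representative, and the leading term of its squared norm is the integral of an exact derivative.

**Credits.** The radial solution is due to Kim and Wilkin [KW]. Its normalization (5) and its first variation (14) come from [FY], and we verify everything we use about them. Identity (8) is the standard Bochner identity; compare [S1, Lemma 3.1]. The last step is the hypercircle argument of Prager and Synge [PS]. Cao [C] uses trace inequalities and projections of trial representatives in the different regime of large Higgs fields.

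## 2. Definitions

Write $X^\dagger$ for the conjugate transpose and $X_0$ for the trace-free part of a matrix. For a positive Hermitian matrix $h$, put $X^{*_h}=h^{-1}X^\dagger h$ and $|X|_h^2=\operatorname{tr}(XX^{*_h})$. Norms without a subscript are Euclidean. We write $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$ and $\Delta=4\partial\bar\partial$, and $dA$ is Euclidean area.

### Hyperpolygons [K2]

A point of $\mathcal X(\beta)$ is represented, up to $\mathrm{SU}(2)\times \mathrm U(1)^n$, by columns $x_i\in\mathbb C^2$ and rows $y_i\in(\mathbb C^2)^*$ with
$$y_ix_i=0,\qquad |x_i|^2-|y_i|^2=2\beta_i,\qquad \sum_i A_i=0,\qquad\sum_i\mu_i=0. \tag{1}$$
Here $A_i=x_iy_i$ and $\mu_i=(x_ix_i^\dagger-y_i^\dagger y_i)_0$. Tangent vectors are the tuples $v=(\dot x_i,\dot y_i)_i$ with
$$\begin{aligned}\dot y_ix_i+y_i\dot x_i&=0,& x_i^\dagger\dot x_i-\dot y_iy_i^\dagger&=0,\\ \textstyle\sum_i(\dot x_iy_i+x_i\dot y_i)&=0,&\qquad\textstyle\sum_i(\dot x_ix_i^\dagger-y_i^\dagger\dot y_i)&=0.\end{aligned}\tag{2}$$
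The metric is $g_{\rm HP}(v,v)=|v|^2=\sum_i(|\dot x_i|^2+|\dot y_i|^2)$. The isometry
$$jv=(-\dot y_i^\dagger,\dot x_i^\dagger)_i$$
preserves (2), because up to signs and adjoints it swaps the two columns.

### The harmonic metric

The map $\mathcal T_R$ assigns to $(x,y)$ the trivial rank 2 bundle with flags $\mathbb Cx_i$ and Higgs field
$$\varphi=\Phi\,dz,\qquad \Phi=\sum_i\frac{A_i}{z-p_i}.$$
This parabolic Higgs bundle is stable, so it has an adapted harmonic metric by Simpson's theorem [S2]. Divide that metric by the square root of its determinant, which changes neither adjoints nor norms of endomorphisms.

The result is a smooth metric $h=h_R$ on $\mathbb{CP}^1\setminus P$ with $\det h=1$ and
$$K(h):=\bar\partial(h^{-1}\partial h)-R^2[\Phi,\Phi^{*_h}]=0. \tag{3}$$
Adaptedness means that near $p_i$, in a basis beginning with $x_i$, the metric $h$ is mutually bounded with $\operatorname{diag}(|z-p_i|^{2R\beta_i},|z-p_i|^{-2R\beta_i})$. We assume no uniformity of these bounds in $R$.

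### The Hitchin metric

We use the usual $L^2$ metric [K1, CFW], written as in [FY, §2.4]. For a pair of trace-free matrix functions, set
$$\|(\eta,\psi)\|_h^2=2\int_{\mathbb C}\big(|\eta|_h^2+|\psi|_h^2\big)\,dA.$$
This is the squared $L^2$ norm of $\eta\,d\bar z+\psi\,dz$. Infinitesimal gauge transformations act through
$$\mathcal D\gamma=(R^{-1/2}\bar\partial\gamma,\ R^{1/2}[\Phi,\gamma]).$$

Given a tangent vector $v$, put $\dot A_i=\dot x_iy_i+x_i\dot y_i$ and $\dot\Phi=\sum_i\dot A_i/(z-p_i)$. Choose a smooth trace-free $\nu_{\rm fl}$, constant near each $p_i$, with $\nu_{\rm fl}(p_i)x_i=-\dot x_i$. It undoes the motion of the flags. Then $d\mathcal T_R(v)$ is represented by the pairs
$$u(v,\nu)=\big(-R^{-1/2}\bar\partial\nu,\ R^{1/2}(\dot\Phi+[\nu,\Phi])\big), \tag{4}$$
where $\nu-\nu_{\rm fl}$ is an infinitesimal parabolic gauge transformation. Such transformations are bounded with respect to $h$.

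Call $\nu$ *admissible for $v$* if it is trace-free and locally Lipschitz on $\mathbb{CP}^1\setminus P$, with $|\nu-\nu_{\rm fl}|_h$ bounded and $\|u(v,\nu)\|_h<\infty$. By definition,
$$\mathcal T_R^*g_R(v,v)=\|H(v)\|_h^2,$$
where $H(v)$ is the harmonic representative. We use only that $H(v)=u(v,\nu_R)$ for some admissible $\nu_R$, and that it satisfies the Coulomb condition $\mathcal D^*H(v)=0$ away from $P$.

### Conventions

From now on $(x,y)$ ranges over a compact set of solutions of (1), and $R$ is small. The constants in $C$ and $O(\cdot)$ depend only on that set, $P$ and $\beta$.

Everything above is invariant under rescaling $z$, so we may assume that the closed unit discs about the $p_i$ are disjoint. Let $D_i$ be the open discs, and let $S=\mathbb{CP}^1\setminus\bigcup_i D_i$.

## 3. The comparison metric

On $D_i$ we often drop the index $i$. Use the coordinates
$$\zeta=z-p_i=re^{\mathrm i\theta},\qquad \tau=R\log r^2\in(-\infty,0].$$
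A prime denotes $d/d\tau$. We have
$$\bar\zeta\,\bar\partial=R\,\partial_\tau+\tfrac{\mathrm i}2\partial_\theta,\qquad \frac{dA}{r^2}=\frac{d\tau\,d\theta}{2R}.$$

Choose a unitary basis in which $x_i=(a,0)^{\mathsf T}$ and $y_i=(0,b)$, with $a>b\ge0$. Then $a^2-b^2=2\beta$. Define
$$\lambda=\frac{2\beta e^{\beta\tau}}{a^2-b^2e^{2\beta\tau}},\qquad w=\frac{\lambda'}{\lambda}=\beta\,\frac{a^2+b^2e^{2\beta\tau}}{a^2-b^2e^{2\beta\tau}}. \tag{5}$$
Direct computation gives
$$w'=a^2b^2\lambda^2,\qquad\lambda(0)=1,\qquad w(0)=\frac{a^2+b^2}2,\qquad \frac{2\beta}{a^2}e^{\beta\tau}\le\lambda\le e^{\beta\tau}.$$
In this basis $A_i=\left(\begin{smallmatrix}0&ab\\0&0\end{smallmatrix}\right)$ and $\mu_i=w(0)\operatorname{diag}(1,-1)$.

Set
$$k=\operatorname{diag}(\lambda,\lambda^{-1})\ \text{ on }D_i,\qquad k=\mathrm{Id}\ \text{ on }S.$$
This metric is continuous and piecewise smooth away from $P$. For each fixed $R$ it is mutually bounded with $h$. On $D_i$,
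$$|X|_k^2=|X_{11}|^2+|X_{22}|^2+\lambda^2|X_{12}|^2+\lambda^{-2}|X_{21}|^2. \tag{6}$$

To measure errors, put $B=\Phi-A_i/\zeta$ and $\rho=1/r$ on $D_i$. Put $B=\Phi$ and $\rho=(1+|z|)^{-4}$ on $S$. Then $\int\rho\,dA<\infty$, and away from the circles $\partial D_i$ we have
$$|B|_k^2\le C\rho,\qquad |K(k)|_k\le CR^2\rho. \tag{7}$$

On $S$, this holds because $\sum A_i=0$ gives $\Phi=O(|z|^{-2})$. On $D_i$, the matrix $B$ is bounded, so $|B|_k\le C/\lambda$. Also $\lambda^{-2}\le Cr^{-4R\beta}\le C/r$, which gives the first bound. The equation $w'=a^2b^2\lambda^2$ says exactly that $k$ solves (3) with $A_i/\zeta$ in place of $\Phi$. Since $|A_i|_k=ab\lambda$, the remaining terms satisfy
$$|K(k)|_k\le CR^2\big(|A_i|_k|B|_k/r+|B|_k^2\big)\le CR^2/r.$$

## 4. The harmonic metric is close to $k$

Genericity enters the estimate only through the following fact.

**Lemma 1.** *Every trace-free Hermitian matrix $\xi$ satisfies*
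$$|\xi|\le C\sum_i\big(|[x_ix_i^\dagger,\xi]|+|[A_i,\xi]|\big).$$

*Proof.* By homogeneity and compactness, it suffices to show that the sum cannot vanish for $\xi\ne0$. Suppose it does. Since $\xi$ has distinct eigenvalues, it commutes with no nonzero nilpotent matrix. So all $A_i$ vanish, and hence all $y_i$ vanish. Each $x_i$ is an eigenvector of $\xi$. In a unitary eigenbasis of $\xi$ we therefore have $\mu_i=\pm\beta_i\operatorname{diag}(1,-1)$. Now $\sum\mu_i=0$ contradicts genericity. ∎

**Proposition 2.** *We have $\sup|k^{-1}h-\mathrm{Id}|_k\le C\sqrt R$.*

*Proof.* In this proof $*$ means $*_k$. The endomorphism $U=k^{-1}h$ is $k$-self-adjoint and positive, with determinant 1. Put
$$f=\operatorname{tr}U,\qquad \sigma=U_0,\qquad T=\sup f,\qquad q=|\bar\partial\sigma|_k^2+R^2|[\Phi,\sigma]|_k^2.$$
Then $T$ is finite, $f^2=4+2|\sigma|_k^2$, and $|\sigma|_k\le|U|_k\le T$. It suffices to prove $T^2\le4+CR$.

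**Step 1: a differential inequality.** Let $X=\bar\partial U$ and $Y=[\Phi,U]$. Away from the circles and punctures,
$$h^{-1}\partial h=k^{-1}\partial k+U^{-1}X^*,\qquad \Phi^{*_h}=\Phi^*-U^{-1}Y^*.$$
Substitute these into (3), multiply by $U$, and take the trace. This gives
$$\partial\bar\partial f=\operatorname{tr}(XU^{-1}X^*)+R^2\operatorname{tr}(YU^{-1}Y^*)-\operatorname{tr}(K(k)U). \tag{8}$$
By (7) and $U^{-1}\ge T^{-1}$, the right side is at least $q/T-CR^2T\rho$.

Along $\partial D_i$, the derivative $\partial_r(k^{-1})$ equals $-2R\mu_i$ from inside and $0$ from outside. So $\partial_rf$ jumps by $2R\operatorname{tr}(\mu_i\sigma)$. Let $d\theta_i$ be angular measure on $\partial D_i$. We obtain the inequality of measures
$$\Delta f\,dA\ \ge\ \Big(\frac{4q}T-CR^2T\rho\Big)dA+2R\sum_i\operatorname{tr}(\mu_i\sigma)\,d\theta_i. \tag{9}$$

This holds on the whole sphere. Indeed, $f$ is smooth at $\infty$. Near $p_i$ we have $\Delta r=1/r$, so $f+CR^2Tr$ is bounded and subharmonic on a punctured disc. It therefore extends subharmonically across $p_i$. In particular, $Q=\int q\,dA$ is finite.

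**Step 2: $Q$ is small.** On $S$ the matrix $\sigma$ is Hermitian, so $|\nabla\sigma|^2=4|\bar\partial\sigma|^2\le4q$. Let $\xi$ be the mean of $\sigma$ over $S$ for spherical area, and let $\xi_i$ be its mean over $\partial D_i$ for $d\theta_i$. The Poincaré and trace inequalities on the fixed connected surface $S$ give
$$\|\sigma-\xi\|_{L^2(S)}+\sum_i|\xi_i-\xi|\le C\sqrt Q. \tag{10}$$

Integrate (9) over the sphere. The left side gives zero. Because $\sum\mu_i=0$, we may subtract $\xi$ in the circle terms:
$$\frac{4Q}T\le CR^2T-4\pi R\sum_i\operatorname{tr}\big(\mu_i(\xi_i-\xi)\big)\le CR^2T+CR\sqrt Q.$$
Hence
$$Q\le CR^2T^2. \tag{11}$$

**Step 3: $\xi$ is small.** On $D_i$, let $\hat\sigma(\tau)$ be the mean of $\sigma$ over $\theta$, so that $\hat\sigma(0)=\xi_i$. Since $k$ is radial, Jensen's inequality gives
$$\pi R\int_{-\infty}^0\big(|\hat\sigma'|_k^2+|[A_i,\hat\sigma]|_k^2\big)d\tau\le\int_{D_i}\big(|\bar\partial\sigma|_k^2+R^2|[\Phi-B,\sigma]|_k^2\big)dA.$$
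By (7), the right side is at most $2Q+CR^2T^2$. So by (11),
$$\int_{-\infty}^0\big(|\hat\sigma'|_k^2+|[A_i,\hat\sigma]|_k^2\big)d\tau\le CRT^2. \tag{12}$$

By (6), $|\hat\sigma_{21}|\le\lambda T\to0$ as $\tau\to-\infty$. Since $\int_{-\infty}^0\lambda^2d\tau\le1/(2\beta)$, Cauchy–Schwarz and (12) give
$$|[x_ix_i^\dagger,\xi_i]|=\sqrt2\,a^2|\hat\sigma_{21}(0)|\le C\int_{-\infty}^0\lambda\,|\hat\sigma'|_k\,d\tau\le C\sqrt R\,T.$$
On $[-1,0]$ the $k$-norm is uniformly equivalent to the Euclidean norm. So the fundamental theorem of calculus and (12) also give
$$|[A_i,\xi_i]|\le C\int_{-1}^0\big(|[A_i,\hat\sigma]|_k+|\hat\sigma'|_k\big)d\tau\le C\sqrt R\,T.$$

By (10) and (11), both bounds hold with $\xi$ in place of $\xi_i$. Lemma 1 now gives $|\xi|\le C\sqrt R\,T$. Using (10) and (11) again,
$$\operatorname{mean}_Sf^2=4+2\operatorname{mean}_S|\sigma|^2\le4+CRT^2. \tag{13}$$

**Step 4: from the mean to the supremum.** Let $\omega$ be spherical area, normalized to have mass 1. Let $G=-\frac1{2\pi}\log(d/2)\ge0$ be the Green function, where $d$ is chordal distance on the unit sphere.

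By (9), $-\Delta f\,dA\le CRT\,(\rho\,dA+\sum_i d\theta_i)$. The measure in parentheses is fixed. Its $G$-potential is bounded, because a logarithmic singularity is integrable against $dA/r$ and along a circle, uniformly in the position of the singularity. So for almost every $p$,
$$f(p)-\int f\,\omega=-\int G(p,\cdot)\,\Delta f\,dA\le CRT.$$

Taking the supremum gives $\int(T-f)\,\omega\le CRT$. The integrand is nonnegative, so we may restrict the integral to $S$ and get $\operatorname{mean}_Sf\ge(1-CR)T$. With (13), this yields
$$(1-CR)^2T^2\le4+CRT^2.$$
For small $R$ it follows that $T^2\le4+CR$. ∎

## 5. Proof of the theorem

Define $J_h(\eta,\psi)=(\psi^{*_h},-\eta^{*_h})$. This is an isometry for $\|\cdot\|_h$, and $J_h^2=-1$. Define $J_k$ in the same way.

Let $\mathcal E$ be the $\|\cdot\|_h$-closure of the set of all $\mathcal D\gamma$, where $\gamma$ is trace-free, Lipschitz and compactly supported in $\mathbb C\setminus P$.

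**Lemma 3.** *Let $\nu$ be admissible for $v$, and put $u=u(v,\nu)$. Then:*

*(a) $u-H(v)$ is the orthogonal projection of $u$ onto $\mathcal E$;*

*(b) $J_hu$ is orthogonal to $\mathcal E$.*

*Proof.* (a) The Coulomb condition says that $H(v)\perp\mathcal E$. Also $u-H(v)=\mathcal D\gamma$, where $\gamma=\nu_R-\nu$ is $h$-bounded and $\mathcal D\gamma\in L^2$. Take the usual logarithmic cutoffs $0\le\chi_\ell\le1$, compactly supported in $\mathbb C\setminus P$, with $\chi_\ell\to1$ pointwise and $\int|\nabla\chi_\ell|^2dA\to0$. For fixed $R$,
$$\mathcal D(\chi_\ell\gamma)=\chi_\ell\mathcal D\gamma+\big(R^{-1/2}(\bar\partial\chi_\ell)\gamma,\,0\big)\longrightarrow\mathcal D\gamma\quad\text{in }L^2.$$
So $\mathcal D\gamma\in\mathcal E$.

(b) Both $\Phi$ and $\dot\Phi$ are holomorphic away from $P$. For compactly supported $\gamma$, the inner product of $\mathcal D\gamma$ with $J_hu$ is therefore
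$$2\int\operatorname{tr}\Big(\bar\partial\gamma\,(\dot\Phi+[\nu,\Phi])+[\Phi,\gamma]\,\bar\partial\nu\Big)dA=2\int\bar\partial\operatorname{tr}\big(\gamma(\dot\Phi+[\nu,\Phi])\big)\,dA=0.\qquad∎$$

### An explicit representative

Work on $D_i$, in the basis of Section 3. The first row of (2) says that
$$\dot x_i=(bs,\,at)^{\mathsf T},\qquad\dot y_i=(-bt,\,as)$$
for unique $s,t\in\mathbb C$. The map $j$ acts by $(s,t)\mapsto(\bar t,-\bar s)$, and
$$|\dot x_i|^2+|\dot y_i|^2=2w(0)(|s|^2+|t|^2),\qquad \dot A_i=\begin{pmatrix}-abt&2w(0)s\\0&abt\end{pmatrix}.$$

Put $m(\tau)=ab\int_0^\tau\lambda^2$. This function is bounded, and $abm=w-w(0)$. Define
$$\nu_v=\begin{pmatrix}ms&0\\(\lambda^2-1)t&-ms\end{pmatrix}\ \text{ on }D_i,\qquad \nu_v=0\ \text{ on }S. \tag{14}$$

The matrix vanishes at $\tau=0$, so $\nu_v$ is locally Lipschitz away from $P$. Its entries are $O(|v|)$. Near $p_i$ the lower left entry of $\nu_{\rm fl}$ is $-t$, so that of $\nu_v-\nu_{\rm fl}$ is $\lambda^2t$. By (6), $\nu_v-\nu_{\rm fl}$ is bounded for $k$, and hence for $h$.

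Write $u(v)=u(v,\nu_v)$ and $\Psi_v=\dot A_i+[\nu_v,A_i]$. The leading part of $u(v)$ is
$$u^\circ(v)=\sqrt R\,\big(-\nu_v'/\bar\zeta,\ \Psi_v/\zeta\big)\ \text{ on }D_i,\qquad u^\circ(v)=0\ \text{ on }S.$$
Indeed, $u(v)-u^\circ(v)=\big(0,\sqrt R(\dot B+[\nu_v,B])\big)$, where $\dot B$ is obtained from $\dot\Phi$ as $B$ is from $\Phi$. Since $\sum\dot A_i=0$, the proof of the first bound in (7) gives $|\dot B+[\nu_v,B]|_k^2\le C\rho|v|^2$. Hence
$$\|u(v)-u^\circ(v)\|_k\le C\sqrt R\,|v|. \tag{15}$$

From (14) we compute
$$\nu_v'=\begin{pmatrix}ab\lambda^2s&0\\2w\lambda^2t&-ab\lambda^2s\end{pmatrix},\qquad\Psi_v=\begin{pmatrix}-ab\lambda^2t&2ws\\0&ab\lambda^2t\end{pmatrix}.$$
These formulas have two consequences. First, $\Psi_v^{*_k}=-\nu_{jv}'$ and $(\nu_v')^{*_k}=\Psi_{jv}$. Thus $J_ku^\circ(v)=u^\circ(jv)$, or equivalently
$$u^\circ(v)+J_ku^\circ(jv)=0. \tag{16}$$

Second, by (6),
$$|\nu_v'|_k^2+|\Psi_v|_k^2=(2a^2b^2\lambda^4+4w^2\lambda^2)(|s|^2+|t|^2)=(2\lambda^2w)'\,(|s|^2+|t|^2).$$
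The integral of this over $\tau\le0$ is $2w(0)(|s|^2+|t|^2)=|\dot x_i|^2+|\dot y_i|^2$. Since $2R\,dA/r^2=d\tau\,d\theta$, summing over the discs gives
$$\|u^\circ(v)\|_k^2=2\pi|v|^2. \tag{17}$$
By (15) and (17), $u(v)$ has finite norm. So $\nu_v$ is admissible for $v$.

### Conclusion

Recall that $X^{*_h}=U^{-1}X^{*_k}U$, where $U=k^{-1}h$. Proposition 2 therefore gives, for every pair $u$,
$$\|u\|_h=(1+O(\sqrt R))\|u\|_k,\qquad\|J_hu-J_ku\|_k\le C\sqrt R\,\|u\|_k. \tag{18}$$

Apply Lemma 3(a) to $v$ and Lemma 3(b) to $jv$. Together they show that $u(v)-H(v)$ is the orthogonal projection of $u(v)+J_hu(jv)$ onto $\mathcal E$. By (15)–(18),
$$\|u(v)-H(v)\|_h\le\|u(v)+J_hu(jv)\|_h\le C\sqrt R\,|v|.$$
Using (15), (17) and (18) once more,
$$\|H(v)\|_h=\|u^\circ(v)\|_k+O(\sqrt R)\,|v|=\big(\sqrt{2\pi}+O(\sqrt R)\big)|v|.$$
Squaring proves the theorem. ∎
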